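\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newenvironment{proof}[1]{\begin{trivlist}\item[]{\em Proof of #1:}}{\hfill$\Box$\end{trivlist}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\Ai}{\operatorname{Ai}}

\title{Closed Nodal Surfaces for Schr\"odinger Operators with a Convex Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Payne's nodal conjecture has recently been proved for the Laplacian on all bounded convex domains. We show that it is false for Schr\"odinger operators with a convex potential. For each $k$, and in all sufficiently high dimensions, we construct a uniformly convex polynomial potential for which the nodal set of the $j$th eigenfunction consists of $j-1$ disjoint embedded spheres, for every $2\le j\le k$. This can be done on the whole space and on every bounded convex domain.
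\end{abstract}

\section{Introduction}

This paper concerns the nodal sets of the low energy eigenfunctions of
\[
\mathcal{L}=-\Delta+V(z),
\]
where $V$ is a convex function on an open convex set $\Om\subset\R^n$, and Dirichlet conditions are imposed on $\pa\Om$. If $\Om$ is unbounded we ask that $V$ tends to infinity at infinity. We write $\la_1<\la_2\le\cdots$ for the eigenvalues and $u_1,u_2,\ldots$ for real, $L^2$-normalised eigenfunctions. The nodal set of $u_j$ is $\{z\in\Om:u_j(z)=0\}$, and the components of its complement are the nodal domains. By Courant's theorem there are at most $j$ of them.

For $V=0$ and $n=2$, Payne \cite{P} conjectured that the nodal line of $u_2$ cannot be a closed curve, and Yau \cite{Y} raised the question in higher dimensions. For convex planar domains it was proved by Melas \cite{M} and Alessandrini \cite{A}. Jerison \cite{J2} proved it for long thin convex domains in every dimension, and Sun \cite{S} has now shown that the nodal set of $u_2$ reaches the boundary of every bounded convex domain in $\R^n$. For non-convex domains there are counterexamples, \cite{HHN}, \cite{F}, \cite{K}. Lin and Ni \cite{LN} gave a counterexample for a Schr\"odinger operator, with no convexity required of the potential.

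There are two reasons to ask what happens when both the domain and the potential are convex. The first is that convex potentials are what remains of a convex domain after its short directions have been separated out. In this way Jerison \cite{J1} and Grieser and Jerison \cite{GJ} located the nodal line of a planar domain using an ordinary differential operator. Beck \cite{B} began the study of the two dimensional operators with $V^{-1/2}$ concave, which play the same role for three dimensional domains. The second reason is that the main qualitative theorems about convex domains hold without change in the presence of a convex potential. This is so for the log concavity of $u_1$, \cite{BL}, and for the fundamental gap theorem, \cite{AC}. Moreover, log concavity of $u_1$ is the geometric input to the proof in \cite{S}.

Nevertheless, Payne's property does not extend to convex potentials, and it can fail for any prescribed number of eigenfunctions at once.

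\begin{defn}[Closed Nodal Sets] \label{def:closed}
We say that $(\Om,V)$ has closed nodal sets up to level $k$ if $\la_1,\ldots,\la_k$ are simple and, for each $2\le j\le k$, the nodal set of $u_j$ is the disjoint union of $j-1$ compact hypersurfaces in $\Om$, each diffeomorphic to $S^{n-1}$, on which $\nabla u_j\neq0$.
\end{defn}

In this case $u_j$ has exactly $j$ nodal domains, and all but one of them are compactly contained in $\Om$.

\begin{thm} \label{thm:main}
For each $k\ge2$ there exists $n_0(k)$ such that the following holds for all $n\ge n_0(k)$. Let $\Om$ be either $\R^n$ or any bounded convex domain in $\R^n$. Then there is a polynomial $V$, with $D^2V\ge c\,\mathrm{Id}$ on $\R^n$ for some $c>0$, such that $(\Om,V)$ has closed nodal sets up to level $k$.
\end{thm}

The stronger convexity assumption of \cite{B} does not help, and the examples are stable.

\begin{cor} \label{cor:main}
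If $\Om$ is bounded, the potential in Theorem \ref{thm:main} can be taken to be $V=h^{-2}$, with $h$ positive and concave on $\Om$. Every continuous potential which is sufficiently close to $V$ in the uniform norm also has closed nodal sets up to level $k$.
\end{cor}

\begin{rem}
The proof in \cite{S} uses the fact that $\pa_iu_2$ solves the same equation as $u_2$. With a potential, the differentiated equation contains the extra term $(\pa_iV)u_2$. Theorem \ref{thm:main} shows that convexity of $V$ cannot make up for this term.
\end{rem}

\begin{rem}
We do not compute $n_0(k)$, and our method says nothing about low dimensions. In particular, we do not know whether the nodal line of $u_2$ can be closed for a convex potential in the plane.
\end{rem}

Two of the devices below are adapted from de Dios Pont's counterexample to the hot spots conjecture for convex sets, \cite{dD}. One is to use the radial variable of a high dimensional factor as the time in a parabolic equation. The other is to attach a region with a very steep potential, which carries information away from a face of the domain. In \cite{dD} they serve to move the maximum of a Neumann eigenfunction. Here we need to reverse the sign of a Dirichlet eigenfunction, and the source of the reversal is the following. The ground state $\Gamma(y)=e^{-|y|^2/2}$ of the harmonic oscillator in $\R^d$ has its $L^2$ mass near $|y|^2=d/2$, but its $L^1$ mass near $|y|^2=d$. A bounded change of the potential between these two spheres hardly affects the eigenvalues. However, it can change the sign of the total flux of an eigenfunction through a flat face of the domain. If the face is replaced by a steep linear potential, this flux determines the sign of the eigenfunction far behind it.
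\\

The paper is organised as follows. We write $n=d+1$ and $z=(x,y)\in\R\times\R^d$, and we call the line $y=0$ the axis.

In Section \ref{sec:axis} we show that having closed nodal sets is stable under limits, and that for a rotationally invariant problem it can be read off from finitely many signs on the axis. In Section \ref{sec:heat} we construct a one dimensional heat flow whose boundary flux changes sign in a prescribed way. In Section \ref{sec:slab} we show that this flow describes the eigenfunctions of a convex potential on a slab when $d$ is large. In Section \ref{sec:tail} we replace one face of the slab by a linear potential, and this turns the signs of the flux into signs on the axis. In Section \ref{sec:end} we pass to polynomials and to a general domain $\Om$.

\section{A Criterion For Closed Nodal Sets} \label{sec:axis}

We call $(D,V)$ a pair if $D\subset\R^n$ is open and convex, $V$ is continuous on $D$, and
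\begin{align} \label{eqn:coercive}
V(z)\ge c|z|-C
\end{align}
for some $c,C>0$. The operator $-\Delta+V$ has form domain $H^1_0(D)\cap L^2(|V|\ud z)$, in which $C_c^\infty(D)$ is dense, and its spectrum is discrete. We extend eigenfunctions by zero outside $D$. By the strong maximum principle and unique continuation, an eigenfunction takes both signs in every neighbourhood of each of its zeros in $D$.

\begin{lem} \label{lem:stable}
Let $(D,V)$ and $(D_m,V_m)$ be pairs, with the constants in \eqref{eqn:coercive} independent of $m$. Suppose that
\begin{enumerate}
\item[(i)] each compact subset of $D$ lies in $D_m$ for large $m$, and $V_m\to V$ uniformly on it;
\item[(ii)] $\inf_{E\cap D_m}V_m\to\infty$ for each compact set $E$ disjoint from $\bar D$, where $\inf\emptyset=\infty$.
\end{enumerate}
Then $\la_j^m\to\la_j$ for every $j$. If $\la_j$ is simple, then so is $\la_j^m$ for large $m$, and with a suitable choice of signs $u_j^m\to u_j$ in $L^2(\R^n)$ and in $C^1_{loc}(D)$. If $(D,V)$ has closed nodal sets up to level $k$, then so does $(D_m,V_m)$ for large $m$.
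\end{lem}

\begin{proof}{Lemma \ref{lem:stable}}
Test functions in $C_c^\infty(D)$ give $\limsup\la_j^m\le\la_j$. By \eqref{eqn:coercive} and Rellich's theorem, any subsequence has a further subsequence along which each $u_j^m$ converges weakly in $H^1(\R^n)$ and strongly in $L^2(\R^n)$. The limits are orthonormal. By (ii) they vanish outside $\bar D$, and so they lie in $H^1_0(D)$, since $D$ is convex. By (i) and Fatou's lemma, the Rayleigh quotient of $(D,V)$ is at most $\liminf\la_j^m$ on the span of the first $j$ limits. Hence $\la_j^m\to\la_j$. The $j$th limit solves the eigenvalue equation in $D$, so it equals $\pm u_j$ if $\la_j$ is simple. Interior elliptic estimates give the convergence in $C^1_{loc}(D)$.

For the last statement, the implicit function theorem shows that for large $m$ the nodal set of $u_j^m$ contains $j-1$ disjoint embedded spheres on which $\nabla u_j^m\ne0$. They cut $\R^n$ into $j$ components, each containing a nodal domain. If $u_j^m$ had any other zero, one component would contain two nodal domains, contrary to Courant's theorem.
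\end{proof}

We call a set or function invariant if it is unchanged by orthogonal transformations of $y$. The next proposition will save us from having to estimate eigenfunctions near the boundary or near infinity.

\begin{prop} \label{prop:axis}
Let $d\ge2$, $j\ge 2$, and let $(D,V)$ be an invariant pair with $V$ convex. Let $u$ be an invariant eigenfunction with at most $j$ nodal domains. Suppose that $u$ is non-zero with alternating signs at $2j-1$ points of the axis, taken in order. Then the nodal set of $u$ is the disjoint union of $j-1$ embedded spheres, and $\nabla u\neq0$ on it.
\end{prop}

We will use the simplest case of the bound of Davenport and Schinzel, \cite{DS}.

\begin{lem} \label{lem:word}
Consider a word in $m$ letters in which neighbouring letters differ, and which has no subsequence $a,b,a,b$ with $a\ne b$. Its length is at most $2m-1$. If its first and last letters differ, its length is at most $2m-2$.
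\end{lem}

\begin{proof}{Lemma \ref{lem:word}}
The letter which makes its first appearance last can only appear once. Deleting it, and one of its neighbours if they are equal, proves the first claim by induction. For the second claim, append the first letter to the end of the word. This creates no forbidden subsequence, so the first claim applies.
\end{proof}

\begin{proof}{Proposition \ref{prop:axis}}
We regard $u$ as a function of $(x,s)$, $s=|y|$, on a convex, relatively open subset $\Pi$ of the half plane $\{s\ge0\}$. The nodal domains correspond to the components of $\{u\ne0\}$ in $\Pi$, which we call cells. Two points of the axis in the same cell can be joined by a simple arc in that cell which otherwise lies in $\{s>0\}$. Therefore, by the Jordan curve theorem, the cells of the $2j-1$ given points form a word as in Lemma \ref{lem:word}.

It follows that there are exactly $j$ cells, that each contains one of the given points, and that the first and last points lie in the same cell. An arc joining these two points in their cell cuts off a compact part of $\Pi$, which contains all the other cells. Every zero of $u$ lies in the closure of one of these other cells, so the nodal set is compact.

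Suppose that $u$ and $\nabla u$ both vanish at a point $P$. Since $V$ is locally Lipschitz, strong unique continuation and the theorem of Bers \cite{Be} show that, to leading order at $P$, the function $u$ is a non-zero homogeneous harmonic polynomial of some degree $q\ge2$. If $P$ is off the axis, we apply this to the equation in the variables $(x,s)$, and if $P$ is on the axis we apply it in $\R^n$.

First let $P$ be off the axis. There are then four short segments issuing from $P$ on which $u$ has alternating signs. Let $C_1,\ldots,C_4$ be their cells, in cyclic order. If $C_1=C_3$, there is a Jordan curve in $(C_1\cup\{P\})\cap\{s>0\}$ which encloses $C_2$ or $C_4$. This is impossible, since every cell meets the axis. If $C_1\neq C_3$, then $C_1\cup\{P\}\cup C_3$ is path connected and disjoint from the other cells, and $u$ has the same sign on $C_1$ and $C_3$. Treating these two cells as one letter gives a word of length $2j-1$ in $j-1$ letters, which contradicts Lemma \ref{lem:word}.

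Now let $P$ be on the axis. The polynomial is then a zonal harmonic, which changes sign $q$ times on a half circle. So there are three short segments from $P$ into $\{s>0\}$ on which $u$ has alternating signs. Insert their cells into the word at the position of $P$, from left to right. There is still no subsequence $a,b,a,b$. To see this, choose connecting arcs within the cells, and then indent the axis along a half circle about $P$ small enough to miss them. The new word has an alternating subword of length $2j+1$, which again contradicts Lemma \ref{lem:word}.

The nodal set in $\Pi$ is therefore a compact one dimensional manifold, meeting the axis at right angles. It has no closed components, since every cell meets the axis. So it consists of disjoint arcs with both ends on the axis, and as there are $j$ cells there are $j-1$ arcs. Rotating an arc about the axis gives a sphere.
\end{proof}

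\section{A One Dimensional Heat Flow} \label{sec:heat}

From now on $k\ge2$ is fixed. We set $\ell=\pi k$ and $I=(0,\ell)$, and write $\|\cdot\|_I$ for the norm of $L^2(I)$. The Dirichlet operator $\mathcal{A}=-d^2/dx^2$ on $I$ has eigenfunctions and eigenvalues
\[
w_j(x)=\sin(jx/k),\qquad\mu_j=j^2/k^2.
\]

\begin{defn}[The Functions $G_j$] \label{def:G}
Given a non-negative function $\beta\in C_c^\infty((-\infty,0))$ and $1\le j\le k$, let $G_j(t,x)$ be the solution on $\R\times I$ of
\begin{align} \label{eqn:G}
\pa_tG_j+\big(\mathcal{A}+\beta(t)(\ell-x)-\mu_j\big)G_j=0
\end{align}
which equals $w_j(x)$ for $t$ to the left of the support of $\beta$.
\end{defn}

By standard parabolic regularity, $G_j$ is a smooth function of $t$ with values in $H^2(I)\cap H^1_0(I)$. For $t\ge0$ we have $G_j(t)=e^{-t(\mathcal{A}-\mu_j)}G_j(0)$. Since $\mu_j\le1$, this gives
\begin{align} \label{eqn:Gbound}
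\|\pa_t^mG_j(t)\|_{H^2(I)}\le C_me^{t}\qquad\text{for }t\ge0.
\end{align}

\begin{prop} \label{prop:heat}
We can choose $\beta$ so that, for each $2\le j\le k$, there are times $0<t_2<\cdots<t_j<\frac14\log2$, depending on $j$, with
\[
(-1)^{i-1}\pa_xG_j(t_i,0)>0\qquad\text{for }2\le i\le j.
\]
\end{prop}

The function $\beta$ will be a short pulse, whose effect is to multiply $w_j$ by an exponential. We first study the flow after this multiplication.

\begin{lem} \label{lem:kick}
Let $X\in I$ with $w_j(X)\neq0$, and set $t=X/(2\theta)$. For all large $\theta$, the derivative of $e^{-t\mathcal{A}}(e^{\theta x}w_j)$ at $x=0$ has the same sign as $w_j(X)$.
\end{lem}

\begin{proof}{Lemma \ref{lem:kick}}
By the method of images, this derivative equals
\[
(4\pi t^3)^{-1/2}\sum_{m\in\mathbb{Z}}\int_0^\ell(\xi+2m\ell)\,e^{-(\xi+2m\ell)^2/4t}\,e^{\theta\xi}w_j(\xi)\ud\xi.
\]
We multiply by $(4\pi t^3)^{1/2}e^{-\theta X/2}$. The term with $m=0$ becomes
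\[
\int_0^\ell\xi\,w_j(\xi)\,e^{-\theta(\xi-X)^2/2X}\ud\xi=(2\pi X/\theta)^{1/2}\big(Xw_j(X)+o(1)\big).
\]
For $m\neq0$ we have $s=|\xi+2m\ell|\ge\ell\ge\xi$, so the integrand is bounded in absolute value by $se^{-\theta(s-X)^2/2X}$. Since $X<\ell$, the sum of these terms is exponentially small in $\theta$.
\end{proof}

\begin{proof}{Proposition \ref{prop:heat}}
For $2\le i\le j\le k$, let $X_i=(i-\frac12)\ell/j$, so that $w_j(X_i)=(-1)^{i-1}$. Fix $\theta$ so large that Lemma \ref{lem:kick} applies in all of these cases, and that all of the times $t_i=X_i/(2\theta)$ are less than $\frac14\log2$.

Let $\beta$ have integral $\theta$ and support in $(-\eta,0)$, where $\eta<1$, and set
\[
Y(t,x)=\exp\Big(-(\ell-x)\int_{-\infty}^t\beta\Big)w_j(x).
\]
This is bounded in $H^2(I)\cap H^1_0(I)$, uniformly in $t$ and $\eta$. The difference $G_j-Y$ vanishes at $t=-\eta$ and satisfies \eqref{eqn:G} with right hand side $-(\mathcal{A}-\mu_j)Y$. Since $\beta(t)(\ell-x)\ge0$, the energy inequality gives
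\[
\|G_j(0)-e^{-\theta\ell}e^{\theta x}w_j\|_I\le C\eta.
\]
The functionals $w\mapsto\pa_x(e^{-t_i\mathcal{A}}w)(0)$ are bounded on $L^2(I)$, so the proposition holds once $\eta$ is small.
\end{proof}

\section{The Eigenfunctions On A Slab} \label{sec:slab}

We fix $\beta$ from Proposition \ref{prop:heat}. In this section constants may depend on $k$ and $\beta$, but not on $d$. We relate the time $t$ to the variable $y$ by
\[
r=|y|^2/d,\qquad t(r)=\tfrac14\log(4r-2)\quad\text{for }r>\tfrac12.
\]
Thus $0<t<\frac14\log2$ corresponds to $\frac34<r<1$.

\begin{defn}[The Potential $V_0$] \label{def:V0}
Let $b(r)=\beta(t(r))$ for $r>\frac12$ and $b(r)=0$ otherwise, so that $b\in C_c^\infty((\frac12,\frac34))$. With $\kappa=2\|b'\|_\infty^2$, we define
\[
V_0(x,y)=|y|^2+(\ell-x)\,b(|y|^2/d)+\kappa x^2/d\qquad\text{on }S=I\times\R^d.
\]
\end{defn}

This potential is convex for large $d$. Indeed, $|y|^2\le d$ on the support of $b$, so that $D_y^2V_0\ge(2-C/d)\,\mathrm{Id}\ge\mathrm{Id}$, while
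\[
|\nabla_y\pa_xV_0|^2\le4\|b'\|^2_\infty/d=\pa_x^2V_0.
\]

\begin{defn}[The Flux $\Phi_j$] \label{def:flux}
Let $v_j$ be the $j$th eigenfunction of $(S,V_0)$, and let $p_T(y)=(4\pi T)^{-d/2}e^{-|y|^2/4T}$. For $T>0$ we set
\[
\Phi_j(T)=\frac{d}{dx}\bigg|_{x=0}\int_{\R^d}v_j(x,y)p_T(y)\ud y.
\]
\end{defn}

By the eigenvalue equation, the integral belongs to $H^2(I)\cap H_0^1(I)$, so this derivative exists. The aim of the section is to prove the following.

\begin{prop} \label{prop:slab}
For all large $d$, the first $k$ eigenvalues of $(S,V_0)$ are simple and their eigenfunctions are invariant. For each $2\le j\le k$, with a suitable choice of the sign of $v_j$, there exist $0<x_1<\cdots<x_j<\ell$ and $0<T_2<\cdots<T_j$ such that
\begin{align} \label{eqn:signs}
(-1)^{i-1}v_j(x_i,0)>0\quad(1\le i\le j),\qquad(-1)^{i-1}\Phi_j(T_i)>0\quad(2\le i\le j).
\end{align}
\end{prop}

\subsection{Approximate Eigenfunctions}

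Let $\ud\gamma=\pi^{-d/2}e^{-|y|^2}\ud y$, and write $\|\cdot\|$ for the norm of $L^2(S,\ud x\ud\gamma)$. The substitution $v=e^{-|y|^2/2}g$ turns $-\Delta+V_0-d$ into the operator
\[
\mathcal{H}=\mathcal{A}+\mathcal{N}+Q,\qquad\mathcal{N}=-\Delta_y+2y\cdot\nabla_y,\qquad Q=(\ell-x)b(r)+\kappa x^2/d,
\]
on this space. Here $0\le Q\le C$, and $\mathcal{N}$ has eigenvalues $0,2,4,\ldots$, of which the first is simple.

Set $F_j(x,r)=G_j(t(r),x)$ for $r>\frac12$, and $F_j(x,r)=w_j(x)$ for $0\le r\le\frac12$. This is a smooth function of $r\ge 0$ with values in $H^2(I)\cap H^1_0(I)$. By \eqref{eqn:G},
\[
(4r-2)\pa_rF_j+\big(\mathcal{A}+(\ell-x)b(r)-\mu_j\big)F_j=0,
\]
and by \eqref{eqn:Gbound},
\begin{align} \label{eqn:Fbound}
\|F_j(\cdot,r)\|_{H^2(I)}\le C(1+r),\qquad r\|\pa_r^2F_j(\cdot,r)\|_I\le C.
\end{align}
On functions of $r$ we have $\mathcal{N}=(4r-2)\pa_r-(4r/d)\pa_r^2$. Therefore
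\begin{align} \label{eqn:residual}
(\mathcal{H}-\mu_j)F_j=d^{-1}\big(\kappa x^2F_j-4r\pa_r^2F_j\big),
\end{align}
and for each $y$ the right hand side has $L^2(I)$-norm at most $C(1+r)/d$.

Under $\gamma$, the variable $r$ has mean $\frac12$ and variance $1/(2d)$. So $\|F_j\|\to\|w_j\|_I$ as $d\to\infty$, and $\|(\mathcal{H}-\mu_j)F_j\|\le C/d$. It follows that $\mathcal{H}$ has an eigenvalue within $C/d$ of each of the distinct numbers $\mu_1<\cdots<\mu_k=1$. On the other hand, $\mathcal{H}\ge\mathcal{A}+\mathcal{N}$, so its $(k+1)$st eigenvalue is at least $\min\{\mu_{k+1},\mu_1+2\}>1$.

For large $d$, the eigenvalues just found are therefore the first $k$. They are simple, and are separated from each other and from the rest of the spectrum by a fixed amount. We call them $\Lambda_1,\ldots,\Lambda_k$. Let $g_j$ be the orthogonal projection of $F_j$ onto the $j$th eigenspace, and set $\zeta_j=g_j-F_j$. By the spectral theorem,
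\begin{align} \label{eqn:L2}
|\Lambda_j-\mu_j|\le C/d,\qquad\|\zeta_j\|\le C/d.
\end{align}
The function $g_j$ is invariant, since $F_j$ and $\mathcal{H}$ are. We take $v_j$ to be a positive multiple of $e^{-|y|^2/2}g_j$.

\subsection{A Bound On Every Cross-Section}

We need information about $g_j$ at $r=0$ and for $\frac34<r<1$. These regions have negligible $\gamma$-measure, so \eqref{eqn:L2} is not enough. As in \cite{B}, we work with the $L^2$-norms of cross-sections.

\begin{lem} \label{lem:cross}
For large $d$, and all $y\in\R^d$, we have $\|\zeta_j(\cdot,y)\|_I\le Cd^{-5/8}e^{r}$.
\end{lem}

\begin{proof}{Lemma \ref{lem:cross}}
By \eqref{eqn:Fbound}, \eqref{eqn:residual} and \eqref{eqn:L2},
\begin{align} \label{eqn:E}
(\mathcal{H}-\Lambda_j)\zeta_j=E,\qquad\text{where }\|E(\cdot,y)\|_I\le C(1+r)/d.
\end{align}
Hence, for any $\tau>0$,
\begin{align} \label{eqn:Duhamel}
\zeta_j=e^{\Lambda_j\tau}e^{-\tau\mathcal{H}}\zeta_j+\int_0^\tau e^{\Lambda_js}e^{-s\mathcal{H}}E\ud s.
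\end{align}
Write $f^*(y)=\|f(\cdot,y)\|_I$. The operators $e^{-s\mathcal{A}}$ and $e^{-sQ}$ do not increase $f^*$, and $e^{-s\mathcal{N}}$ has a positive kernel. So the Trotter product formula gives
\[
(e^{-s\mathcal{H}}f)^*\le e^{-s\mathcal{N}}f^*\qquad\text{almost everywhere.}
\]

We choose $\tau=\frac14\log d$. By Mehler's formula, the kernel of $e^{-2\tau\mathcal{N}}$ with respect to $\gamma$ is given on the diagonal by
\[
(1-d^{-2})^{-d/2}\exp\Big(\frac{2|y|^2}{d+1}\Big)\le2e^{2r}.
\]
The Cauchy--Schwarz inequality and \eqref{eqn:L2} then give $e^{-\tau\mathcal{N}}\zeta_j^*\le Ce^r/d$. Also $e^{-s\mathcal{N}}r=\frac12+e^{-4s}(r-\frac12)$, so that $e^{-s\mathcal{N}}E^*\le C(1+r)/d$ for all $s\ge0$. Finally $\Lambda_j\le\frac32$ for large $d$, and $e^{3\tau/2}=d^{3/8}$. Inserting these bounds into \eqref{eqn:Duhamel} proves the lemma for almost every $y$. Since $\zeta_j$ is continuous in $S$, Fatou's lemma extends it to every $y$.
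\end{proof}

\begin{proof}{Proposition \ref{prop:slab}}
It remains to prove \eqref{eqn:signs}. Lemma \ref{lem:cross} with $y=0$ shows that $g_j(\cdot,0)\to w_j$ in $L^2(I)$ as $d\to\infty$. So for large $d$ each of the $j$ nodal intervals of $w_j$ contains a point $x_i$ where $g_j(\cdot,0)$ has the sign of $w_j$.

For $2\le i\le j$, let $\sigma\in(\frac34,1)$ be given by $t(\sigma)=t_i$, with $t_i$ from Proposition \ref{prop:heat}. Set $T_i=\sigma/(2-2\sigma)$, which increases with $i$. Then $e^{-|y|^2/2}p_{T_i}(y)\ud y$ is a positive multiple of the centred Gaussian measure $\nu$ with covariance $\sigma\,\mathrm{Id}$. Thus $\Phi_j(T_i)$ is a positive multiple of
\begin{align} \label{eqn:split}
\int\pa_xF_j(0,r)\ud\nu(y)+\alpha'(0),\qquad\text{where }\alpha(x)=\int\zeta_j(x,y)\ud\nu(y).
\end{align}
Under $\nu$, the variable $r$ has mean $\sigma$ and variance $2\sigma^2/d$. By \eqref{eqn:Fbound}, the first term in \eqref{eqn:split} therefore tends to $\pa_xF_j(0,\sigma)=\pa_xG_j(t_i,0)$, which has sign $(-1)^{i-1}$.

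We claim that $\alpha'(0)\to0$. Since $\sigma<1$, the density $\rho=\mathrm{d}\nu/\mathrm{d}\gamma$ lies in the domain of $\mathcal{N}$ in $L^2(\gamma)$, and a calculation gives
\[
\mathcal{N}\rho=(2\sigma^{-1}-\sigma^{-2})(|y|^2-\sigma d)\rho.
\]
Hence $\alpha\in H^1_0(I)$, and integrating \eqref{eqn:E} against $\nu$ gives
\[
\alpha''=\int\Big[\big((2\sigma^{-1}-\sigma^{-2})(|y|^2-\sigma d)+Q-\Lambda_j\big)\zeta_j-E\Big]\ud\nu(y).
\]
We have $\int(|y|^2-\sigma d)^2\ud\nu=2\sigma^2d$ and $\int e^{2r}\ud\nu=(1-4\sigma/d)^{-d/2}\le C$. So Lemma \ref{lem:cross} and the Cauchy--Schwarz inequality show that $\|\alpha''\|_I\le Cd^{1/2}d^{-5/8}$. As $\alpha$ vanishes at both ends of $I$, we obtain $|\alpha'(0)|\le Cd^{-1/8}$, which proves the claim.
\end{proof}

\section{The Sign Of The Eigenfunctions Behind A Steep Wall} \label{sec:tail}

We now fix any $d\ge2$ so large that $V_0$ is convex and Proposition \ref{prop:slab} holds. This is the only condition on the dimension, and from here on constants may depend on $d$.

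\subsection{Restriction To A Cylinder}

Let $B_R\subset\R^d$ be the ball of radius $R$ about the origin, and let $S_R=I\times B_R$. We write $v_j^R$ and $\la_j^R$ for the eigenfunctions and eigenvalues of $(S_R,V_0)$, and $p_T^R(y)$ for the Dirichlet heat kernel of $B_R$ with pole at the origin. We define $\Phi_j^R(T)$ as in Definition \ref{def:flux}, using $v_j^R$ and $p^R_T$.

\begin{lem} \label{lem:cylinder}
For large $R$, the first $k$ eigenvalues of $(S_R,V_0)$ are simple, and \eqref{eqn:signs} holds for $v_j^R$ and $\Phi_j^R$.
\end{lem}

\begin{proof}{Lemma \ref{lem:cylinder}}
By Lemma \ref{lem:stable}, we only have to show that $\Phi_j^R(T)\to\Phi_j(T)$. The function $a_R(x)=\int v_j^Rp_T^R\ud y$ lies in $H^1_0(I)$ and satisfies
\[
a_R''=\int v_j^R\big((V_0-\la_j^R)p_T^R-\pa_Tp_T^R\big)\ud y,
\]
and the same formula holds for $R=\infty$. Since $p_T^R$ increases to $p_T$, we have $(1+|y|^2)p_T^R\to(1+|y|^2)p_T$ in $L^2(\R^d)$. The maps $T\mapsto p_T^R\in L^2(\R^d)$ are holomorphic and locally bounded on $\operatorname{Re}T>0$, uniformly in $R$. So Vitali's theorem gives $\pa_Tp_T^R\to\pa_Tp_T$ in $L^2(\R^d)$. As $v_j^R\to v_j$ in $L^2$, we conclude that $a_R''\to a_\infty''$ in $L^2(I)$, and hence that $a_R'(0)\to a'_\infty(0)$.
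\end{proof}

\subsection{The Linear Potential}

We fix such an $R$, and a constant $M>\la_k^R+1+\sup_{S_R}V_0$.

\begin{defn}[The Potential $V_K$] \label{def:VK}
For $K\ge1$, we define $V_K$ on $D=(-\infty,\ell)\times B_R$ by
\[
V_K(x,y)=\begin{cases}M-Kx&\text{for }x\le0,\\ \max\{V_0(x,y),\,M-Kx\}&\text{for }0<x<\ell.\end{cases}
\]
\end{defn}

Near $x=0$ this function equals $M-Kx$. It is therefore locally convex, and hence convex on $D$.

\begin{prop} \label{prop:tail}
For large $K$, the pair $(D,V_K)$ has closed nodal sets up to level $k$.
\end{prop}

The variables separate for $x\le0$, and we first estimate the resulting functions of $x$. For $1\le c\le M$ and $\omega\ge0$, let $\psi(x,\omega)$ be the solution of
\[
\psi''=(c+\omega-Kx)\psi,\qquad\psi'(0)=1,
\]
which is square integrable on $(-\infty,0)$. It is a positive multiple of $\Ai(K^{-2/3}(c+\omega-Kx))$, where $\Ai$ is the Airy function. The next lemma says that moving from $x=0$ to $x=-KT^2$ has the same effect as running the heat equation in $y$ for time $T$.

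\begin{lem} \label{lem:Airy}
Fix $T>0$, and set $\Theta_K(\omega)=\psi(-KT^2,\omega)/\psi(-KT^2,0)$. Then $\Theta_K(\omega)\to e^{-\omega T}$ as $K\to\infty$, uniformly in $c$. Moreover,
\[
0<\Theta_K(\omega)\le\exp\big(-c_1\omega(1+\omega)^{-1/2}\big),
\]
where $c_1>0$ depends only on $T$ and $M$.
\end{lem}

\begin{proof}{Lemma \ref{lem:Airy}}
The function $\chi=-\Ai'/\Ai$ is positive on $[0,\infty)$, and satisfies
\[
\chi'(s)=\chi(s)^2-s=\Ai(s)^{-2}\int_s^\infty\Ai^2>0.
\]
The classical asymptotics of $\Ai$ give $\chi(s)=s^{1/2}+\frac1{4s}+O(s^{-5/2})$ as $s\to\infty$. Hence $\chi'(s)\ge c_0(1+s)^{-1/2}$ on $[0,\infty)$, for some $c_0>0$.

Write $\epsilon=K^{-2/3}$. We have $\psi'/\psi=K^{1/3}\chi(\epsilon(c+\omega-Kx))$. Integrating this in $x$ and using $\psi'(0)=1$, we find that
\[
\Theta_K(\omega)=\frac{\chi(\epsilon c)}{\chi(\epsilon(c+\omega))}\exp\Big(-\int_0^\omega J_K(\xi)\ud\xi\Big),
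\]
where
\[
J_K(\xi)=\epsilon\Big[\chi\big(\epsilon(c+\xi+K^2T^2)\big)-\chi\big(\epsilon(c+\xi)\big)\Big].
\]
The quotient in front is at most $1$ and tends to $1$. By the asymptotics of $\chi$, we have $J_K(\xi)\to T$ uniformly for bounded $c$ and $\xi$. This gives the limit. For $0\le\xi\le\omega$, the lower bound on $\chi'$ gives
\[
J_K(\xi)\ge c_0KT^2\big(K^{2/3}+c+\omega+K^2T^2\big)^{-1/2}\ge c_1(1+\omega)^{-1/2},
\]
and the upper bound on $\Theta_K$ follows.
\end{proof}

\begin{proof}{Proposition \ref{prop:tail}}
As $K\to\infty$, Lemma \ref{lem:stable} applies to the pairs $(D,V_K)$, with limit $(S_R,V_0)$. So for large $K$ the first $k$ eigenvalues are simple. Fix $2\le j\le k$, and let $u$ and $\la$ be the $j$th eigenfunction and eigenvalue of $(D,V_K)$. Then $\la\to\la_j^R$, $u\to v_j^R$ in $L^2$, and for large $K$
\begin{align} \label{eqn:right}
(-1)^{i-1}u(x_i,0)>0\qquad\text{for }1\le i\le j.
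\end{align}
Each orthogonal transformation of $y$ sends $u$ to $\pm u$, and by \eqref{eqn:right} the sign is $+$. So $u$ is invariant.

Let $\phi_m$ be an orthonormal basis of Dirichlet eigenfunctions of $B_R$, with eigenvalues $\omega_m$, and set $a_m(x)=\int u(x,y)\phi_m(y)\ud y$. On $(-\infty,\ell)$ we have
\begin{align} \label{eqn:am}
a_m''=\int(V_K+\omega_m-\la)\,u\,\phi_m\ud y,
\end{align}
and in particular $a_m$ is $C^1$ across $x=0$. On $S_R$ we have $0\le V_K\le M$ and $V_K\to V_0$ pointwise. So \eqref{eqn:am} shows that $\|a_m\|_{H^2(I)}\le C(1+\omega_m)$, uniformly in $K$, and that $a_m$ converges in $H^2(I)$ to the corresponding coefficient $a_m^R$ of $v_j^R$. Therefore
\begin{align} \label{eqn:amflux}
|a_m'(0)|\le C(1+\omega_m),\qquad a_m'(0)\to(a_m^R)'(0).
\end{align}

For $x\le0$, equation \eqref{eqn:am} gives $a_m(x)=a_m'(0)\psi(x,\omega_m)$, with $c=M-\la$. This value of $c$ lies in $[1,M]$ for large $K$. Hence
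\[
\frac{u(-KT^2,y)}{\psi(-KT^2,0)}=\sum_ma_m'(0)\,\Theta_K(\omega_m)\,\phi_m(y).
\]
We have $\sup|\phi_m|\le C\omega_m^{d/4}$, and $\omega_m$ is comparable to $m^{2/d}$. By \eqref{eqn:amflux} and Lemma \ref{lem:Airy}, the series is dominated by a convergent series independent of $K$ and $y$. So we may set $y=0$ and pass to the limit, to obtain
\[
\lim_{K\to\infty}\frac{u(-KT^2,0)}{\psi(-KT^2,0)}=\sum_m(a_m^R)'(0)\,e^{-\omega_mT}\phi_m(0)=\Phi_j^R(T).
\]

By Lemma \ref{lem:cylinder}, $u(-KT_i^2,0)$ therefore has sign $(-1)^{i-1}$ for $2\le i\le j$, once $K$ is large. Together with \eqref{eqn:right}, this shows that $u(\cdot,0)$ has alternating signs at the $2j-1$ points
\[
-KT_j^2<\cdots<-KT_2^2<x_1<x_2<\cdots<x_j.
\]
Courant's theorem and Proposition \ref{prop:axis} complete the proof.
\end{proof}

\section{Polynomial Potentials And General Domains} \label{sec:end}

Proposition \ref{prop:tail} already gives a convex potential on a convex domain with closed nodal sets. The remaining steps are applications of Lemma \ref{lem:stable}.

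\begin{proof}{Theorem \ref{thm:main}}
Fix $(D,V_K)$ from Proposition \ref{prop:tail}, and define
\[
W_m(z)=\inf_{z'\in D}\big\{V_K(z')+m|z-z'|\big\},\qquad z\in\R^n.
\]
This function is convex and $m$-Lipschitz, and $W_m\ge m\operatorname{dist}(\cdot,D)$. Since $V_K$ is Lipschitz, $W_m=V_K$ on $D$ for large $m$. The bound \eqref{eqn:coercive} for $V_K$ passes to $W_m$, uniformly for large $m$. We mollify $W_m$ at scale $m^{-2}$ and add $|z|^2/m$. By Lemma \ref{lem:stable}, for large $m$ this gives a smooth function $W$, with $D^2W\ge2c\,\mathrm{Id}$ for some $c>0$, such that $(\R^n,W)$ has closed nodal sets up to level $k$.

With $W$ now fixed, for each $m$ choose a polynomial $P_m$ within $1/m$ of $W$ in the $C^2$-norm of $\{|z|\le3m\}$, and with $D^2P_m\ge c\,\mathrm{Id}$ there. Consider
\[
U_m(z)=P_m(z)+(|z|/2m)^{2N}.
\]
The Hessian of the second term is at least $2N(2m)^{-2}(|z|/2m)^{2N-2}\,\mathrm{Id}$. For $N=N(m)$ large, this exceeds $(c+|D^2P_m|)\,\mathrm{Id}$ on $\{|z|\ge3m\}$, while the term itself is at most $1/m$ on $\{|z|\le m\}$. Thus $D^2U_m\ge c\,\mathrm{Id}$ on $\R^n$, and $U_m\to W$ locally uniformly. These two facts also give \eqref{eqn:coercive} uniformly in $m$. By Lemma \ref{lem:stable}, the polynomial $U=U_m$ proves the theorem for $\Om=\R^n$ when $m$ is large.

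Finally, let $\Om$ be a bounded convex domain, translated to contain the origin. The dilates $m\Om$ exhaust $\R^n$, so $(m\Om,U)$ has closed nodal sets up to level $k$ for large $m$. After rescaling, so does $\Om$ with the potential $V(z)=m^2U(mz)$.
\end{proof}

\begin{proof}{Corollary \ref{cor:main}}
Adding a constant $C$ to $V$ does not change the eigenfunctions. The function $h=(V+C)^{-1/2}$ satisfies
\[
D^2h=-\tfrac12(V+C)^{-3/2}\Big(D^2V-\frac{3\,\nabla V\otimes\nabla V}{2(V+C)}\Big).
\]
Since $V$ is uniformly convex and $\nabla V$ is bounded on $\Om$, this is negative definite on $\Om$ for large $C$. The second statement is Lemma \ref{lem:stable} with $D_m=D=\Om$.
\end{proof}

\begin{thebibliography}{HHN}

\bibitem[A]{A} G. Alessandrini, \emph{Nodal lines of eigenfunctions of the fixed membrane problem in general convex domains}, Comment. Math. Helv. 69 (1994).

\bibitem[AC]{AC} B. Andrews and J. Clutterbuck, \emph{Proof of the fundamental gap conjecture}, J. Amer. Math. Soc. 24 (2011).

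\bibitem[B]{B} T. Beck, \emph{The shape of the level sets of the first eigenfunction of a class of two dimensional Schr\"odinger operators}, arXiv:1411.7353.

\bibitem[Be]{Be} L. Bers, \emph{Local behavior of solutions of general linear elliptic equations}, Comm. Pure Appl. Math. 8 (1955).

\bibitem[BL]{BL} H. J. Brascamp and E. H. Lieb, \emph{On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal. 22 (1976).

\bibitem[DS]{DS} H. Davenport and A. Schinzel, \emph{A combinatorial problem connected with differential equations}, Amer. J. Math. 87 (1965).

\bibitem[dD]{dD} J. de Dios Pont, \emph{Convex sets can have interior hot spots}, arXiv:2412.06344.

\bibitem[F]{F} S. Fournais, \emph{The nodal surface of the second eigenfunction of the Laplacian in $\R^D$ can be closed}, J. Differential Equations 173 (2001).

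\bibitem[GJ]{GJ} D. Grieser and D. Jerison, \emph{Asymptotics of the first nodal line of a convex domain}, Invent. Math. 125 (1996).

\bibitem[HHN]{HHN} M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof and N. Nadirashvili, \emph{The nodal line of the second eigenfunction of the Laplacian in $\R^2$ can be closed}, Duke Math. J. 90 (1997).

\bibitem[J1]{J1} D. Jerison, \emph{The diameter of the first nodal line of a convex domain}, Ann. of Math. 141 (1995).

\bibitem[J2]{J2} D. Jerison, \emph{The first nodal set of a convex domain}, in Essays on Fourier Analysis in Honor of Elias M. Stein, Princeton Univ. Press, 1995.

\bibitem[K]{K} J. B. Kennedy, \emph{Closed nodal surfaces for simply connected domains in higher dimensions}, Indiana Univ. Math. J. 62 (2013).

\bibitem[LN]{LN} C.-S. Lin and W.-M. Ni, \emph{A counterexample to the nodal domain conjecture and a related semilinear equation}, Proc. Amer. Math. Soc. 102 (1988).

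\bibitem[M]{M} A. D. Melas, \emph{On the nodal line of the second eigenfunction of the Laplacian in $\R^2$}, J. Differential Geom. 35 (1992).

\bibitem[P]{P} L. E. Payne, \emph{Isoperimetric inequalities and their applications}, SIAM Rev. 9 (1967).

\bibitem[S]{S} J. Sun, \emph{On the nodal set of the second eigenfunction of the Laplacian in convex domains in $\R^n$}, arXiv:2611.19340.

\bibitem[Y]{Y} S.-T. Yau, \emph{Open problems in geometry}, Proc. Sympos. Pure Math. 54, Part 1 (1993).

\end{thebibliography}

\end{document}
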